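\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\cO{{\mathcal O}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\End{\operatorname{End}}
\newcommand\Spec{\operatorname{Spec}}

\title[Anti-affine algebraic monoids]{A short proof of the
characterization of anti-affine algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an irreducible algebraic monoid, $G_{\ant}$ the largest
anti-affine subgroup of its unit group, and $e$ the minimum idempotent
of $\overline{G_{\ant}}$. For normal $M$, Renner and Rittatore proved
that $\cO(M)=\Bbbk$ if and only if $eM$ is an anti-affine algebraic
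group. We give a short proof, in which the required functions arise as
Taylor coefficients at an idempotent. It uses no structure theorem for
algebraic monoids, holds in every characteristic, and does not need
normality. We also recover their descriptions of $\cO(M)$ and of its
quotient field.
\end{abstract}

\maketitle

\section{Introduction}

Non-affine algebraic monoids are usually studied by reduction to affine
ones. Rittatore \cite{Ri07} proved that an irreducible monoid is affine
as soon as its unit group is. Building on this, Brion and Rittatore
\cite{BR} showed that a normal monoid is a homogeneous bundle over an
abelian variety, with an affine monoid as fiber. Brion \cite{Br08,Br14}
later found other approaches to this structure theorem, and extended it
to non-normal monoids.

We fix some conventions. The ground field $\Bbbk$ is algebraically
closed, of any characteristic. Schemes are separated and of finite type
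over $\Bbbk$, varieties are integral schemes, and algebraic groups are
smooth. Points are closed points, while fibers, kernels and
intersections of subschemes are scheme-theoretic. We write $\cO(X)$ for
the algebra of global regular functions on $X$, and $[R]$ for the
quotient field of a domain $R$. A variety $X$ is \emph{anti-affine} if
$\cO(X)=\Bbbk$.

Our subject is the following question.
\[
\text{Which algebraic monoids are anti-affine?}
\]
Let $M$ be an algebraic monoid with unit group $G$, let $G_{\ant}$ be
the largest anti-affine subgroup of $G$, and let $e$ be the minimum
idempotent of $\overline{G_{\ant}}$. Renner and Rittatore
\cite[Thm.~3.19]{RR} answered the question for normal $M$: it is
anti-affine exactly when $eM$ is an anti-affine group, and $e$ is then
the minimum idempotent of $M$. Their proof, the only one we know of,
starts from the results of \cite{Ri07,BR} and expresses $\cO(M)$ as a
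ring of invariants. It then determines the Chevalley and Rosenlicht
decompositions of $eM$, shows that $eM$ is \emph{stable}, and compares
$\bigl[\cO(eM)\bigr]$ with $\bigl[\cO(eG)\bigr]$ by means of observable
actions.

The aim of this paper is to prove the criterion directly, and without
assuming normality (Theorem \ref{thm:main}). We use neither the
affineness theorem nor any form of the structure theorem for monoids,
and the passage through stable monoids and quotient fields disappears.
The one fact about monoids that the proof quotes is that the units form
an open algebraic group.

The argument runs as follows. Choose an idempotent $u$ such that $uMu$
is a group, and let $N$ be the fiber of $x\mapsto uxu$ at $u$. If $M$ is
anti-affine, then $G_{\ant}$ maps onto $uMu$, and its kernel $H$ has
only constant invariants on $N$. The point is to show that
$u\in\overline{G_{\ant}}$. If this fails, we expand a suitable function
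$F(a,b,axb)$ in the variables $(a,b)$ around $(u,u)$. The coefficients
are regular on all of $N$, and one of them separates $u$ from $H$
(Proposition \ref{prop:taylor}). Since $H$ is commutative, linear
algebra then gives a non-constant invariant.

The new step is Proposition \ref{prop:taylor}. Its use of infinitesimal
neighborhoods and Krull's intersection theorem is modeled on two known
arguments: the classical proof that the isotropy groups of a faithful
action are affine, and the proof of the rigidity lemma for anti-affine
schemes, due to C.~and F.~Sancho de Salas (see \cite[\S 3.3]{Br17}).
The idea of fibering a monoid by means of a minimal idempotent appears
in \cite{Ri98,Br08}. Other borrowed steps are credited where they occur.

We end by deriving the other two principal results of \cite{RR}: the
decomposition of a normal monoid with the resulting formula for $\cO(M)$
(Theorem \ref{thm:formula}), and the description of $\bigl[\cO(M)\bigr]$
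for stable $M$ (Theorem \ref{thm:stable}). Theorem \ref{thm:main} does
not depend on them. The affineness theorem is used only in Theorem
\ref{thm:stable}.

\section{Preliminaries}

This section contains the classical results that we quote, followed by
three elementary propositions. None of this material is new.

\begin{definition}
An \emph{algebraic monoid} is a variety $M$ whose points form a monoid,
the product being a morphism. In particular, $M$ is irreducible. An
idempotent $e$ is the \emph{minimum idempotent} of $M$ if $ee'=e'e=e$
for every idempotent $e'\in M$.
\end{definition}

The unit group $G$ of $M$ is a connected algebraic group, open and hence
dense in $M$ \cite[Thm.~1]{Ri98}.

\begin{theorem}[Chevalley, Rosenlicht; see {\cite{Br17,Co02,Ro56}}]
\label{thm:groups}
Let $G$ be a connected algebraic group.

\noindent (1) There is a closed, connected, normal, affine subgroup
$G_{\aff}$ such that $G/G_{\aff}$ is an abelian variety.

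\noindent (2) If $G$ is affine, every morphism of varieties from $G$ to
an abelian variety is constant.

\noindent (3) There is a largest anti-affine subgroup $G_{\ant}$. It is
central, $G/G_{\ant}$ is affine, and $G=G_{\ant}G_{\aff}$. In
particular, anti-affine groups are commutative.
\qed
\end{theorem}

We also use that $\cO(X\times Y)=\cO(X)\otimes\cO(Y)$ for any schemes
$X$ and $Y$, and that if a group scheme acts on $X$, then $\cO(X)$ is a
union of finite-dimensional submodules
\cite[Lem.~2.3.3, Prop.~2.3.4]{Br17}.

From now on $M$ is an algebraic monoid, $G$ is its unit group, and
$Z=G_{\ant}$. By density, the submonoid $\overline Z$ is central in $M$.

The first proposition holds for all algebraic semigroups
\cite[\S 2.3]{Br14}. In our setting it follows from an argument of
Clifford \cite{Cl48}.

\begin{proposition}
\label{prop:idem}
There is an idempotent $u\in M$ such that $uMu$ is an algebraic group,
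closed in $M$. If $u$ is central, it is the minimum idempotent of $M$.
In particular, the commutative monoid $\overline Z$ has a minimum
idempotent.
\end{proposition}

\begin{proof}
Let $L$ and $R$ be closed orbits of $G$ for left and right
multiplication respectively. As $G$ is dense, $L$ is a minimal left
ideal and $R$ is a minimal right ideal. Hence $xR=R$ and $Lx=L$ for
every $x$ in the semigroup $\Gamma=RL\subset R\cap L$. Thus
$x\Gamma=\Gamma=\Gamma x$, and $\Gamma$ is a group. Its neutral element
$u$ satisfies $R=uM$ and $L=Mu$, so that
$\Gamma=uMu=\{x\mathrel{:} uxu=x\}$ is closed and irreducible. Being its
own unit group, $\Gamma$ is an algebraic group. If $u$ is central and
$e'$ is idempotent, then $ue'$ is an idempotent of $\Gamma$, and so
equals $u$.
\end{proof}

Next comes the standard description of a variety that maps equivariantly
to a homogeneous space. The computation of functions is the one made in
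\cite[Thm.~3.1]{RR}.

\begin{proposition}
\label{prop:induced}
Let $H\subset Z$ be a subgroup scheme, $\pi:M\to Z/H$ a $Z$-equivariant
morphism, and $N$ its fiber at the base point. Then the product
$Z\times N\to M$ is an $H$-torsor for the action
$h\cdot(z,x)=(zh^{-1},hx)$; in other words, $M$ is the induced space
$Z*_HN$. Moreover, restriction gives an isomorphism
$\cO(M)\cong\cO(N)^H$.
\end{proposition}

\begin{proof}
The map $(z,x)\mapsto(z,zx)$ identifies $Z\times N$ with
$Z\times_{Z/H}M$, the pull-back of the $H$-torsor $Z\to Z/H$. Hence
$\cO(M)=\cO(Z\times N)^H$, and this is $\cO(N)^H$ because
$\cO(Z)=\Bbbk$.
\end{proof}

The last proposition is linear algebra. It plays the part that
\cite[Prop.~3.13]{RR} plays in the original proof.

\begin{proposition}
\label{prop:inv}
Let a commutative group scheme $H$ act on a scheme $N$. Let $Y\subset N$
be a nonempty $H$-stable subscheme and $I\subset\cO(N)$ a submodule. If
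some $f\in I$ satisfies $f|_Y=1$, then $I^H\neq 0$.
\end{proposition}

\begin{proof}
The elements of $I$ that are constant on $Y$ form a submodule. Inside
it, choose a finite-dimensional submodule $V$ containing $f$.
Restriction to $Y$ is a nonzero invariant linear form $\lambda$ on $V$.
Write the action on $V$ as $h\cdot v=v+\sum_i c_i(h)T_iv$, with
$T_i\in\End(V)$ and linearly independent $c_i\in\cO(H)$. The $T_i$
commute because $H$ is commutative, and $\lambda\circ T_i=0$ because
$\lambda$ is invariant.

Split $V$ into the common generalized eigenspaces of the $T_i$. The form
$\lambda$ vanishes on each summand on which some $T_i$ is invertible. So
there is a nonzero summand on which all the $T_i$ are nilpotent. It
contains a nonzero vector killed by every $T_i$, and this vector is
invariant.
\end{proof}

\section{Regular functions on $M$}

We first construct functions on a fiber of the map $x\mapsto uxu$,
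without knowing that this fiber is affine.

\begin{proposition}
\label{prop:taylor}
Let $u\in M$ be an idempotent and let $N$ be the fiber of $x\mapsto uxu$
at $u$. If $S\subset M$ is a closed subvariety with $u\notin S$, then
there exists $f\in\cO(N)$ such that $f(u)=0$ and $f|_{S\cap N}=1$.
\end{proposition}

\begin{proof}
Consider the morphisms $\mu:M^3\to M^3$ and $\gamma:M^2\to M^3$ given by
\[
\mu(a,b,x)=(a,b,axb),\qquad \gamma(a,b)=\mu(a,b,u),
\]
and let $W$ be the closure of $\mu(G^2\times S)$. Since $\mu$ restricts
to an automorphism of the open set $G^2\times M$, and $u\notin S$, we
have $\gamma(1,1)\notin W$. Let $U$ be an affine open neighborhood of
$\gamma(u,u)=(u,u,u)$. As $M^2$ is irreducible, the nonempty open sets
$\gamma^{-1}(U)$ and $\gamma^{-1}(M^3\setminus W)$ meet. Hence there is
$F\in\cO(U)$ that vanishes on $W\cap U$ and satisfies
$F\circ\gamma\neq0$. By Krull's intersection theorem, for large $n$ the
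function $F\circ\gamma$ has nonzero image in
\[
B=\cO_{M^2,(u,u)}/\mathfrak m^n,
\]
where $\mathfrak m$ is the maximal ideal.

For every point $x\in N$ we have $\mu(u,u,x)=(u,u,u)\in U$. Therefore
the subscheme $\Spec(B)\times N$ of $M^3$ lies in the open set
$\mu^{-1}(U)$. Choosing a basis $(\beta_i)$ of $B$, we may write
\[
(F\circ\mu)|_{\Spec(B)\times N}=\sum_i\beta_i\otimes f_i,
\qquad f_i\in\cO(N).
\]
Where it is defined, $F\circ\mu$ vanishes on $G^2\times S$, and hence on
the variety $M^2\times S$ and on its subscheme
$\Spec(B)\times(S\cap N)$. So every $f_i$ vanishes on the scheme
$S\cap N$. On the other hand, $\sum_i f_i(u)\beta_i$ is the image of
$F\circ\gamma$ in $B$, so that $f_i(u)\neq0$ for some $i$. Take
$f=1-f_i/f_i(u)$.
\end{proof}

\begin{example}
Let $M=\mathbb A^1$ under multiplication, $u=0$ and $S=\{1\}$. Then $W$
has equation $F(a,b,c)=c-ab$, and $F\circ\mu=ab(x-1)$. The coefficient
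of $ab$ is $x-1$, and we obtain $f=x$.
\end{example}

We can now prove the criterion. For normal monoids it is
\cite[Thm.~3.19]{RR}, and the easy implication is proved as in
\cite[Cor.~3.5]{RR}.

\begin{theorem}
\label{thm:main}
Let $M$ be an algebraic monoid, not necessarily normal, with unit group
$G$, and let $e$ be the minimum idempotent of $\overline{G_{\ant}}$.
Then $\cO(M)=\Bbbk$ if and only if $eM$ is an anti-affine algebraic
group. In that case $eM=eG_{\ant}$, and $e$ is the minimum idempotent
of $M$.
\end{theorem}

\begin{proof}
Let $f\in\cO(M)$ and $x\in M$. The function $z\mapsto f(zx)$ is constant
on $Z$, hence on $\overline Z$, so that $f(x)=f(ex)$. Thus $M$ is
anti-affine if $eM$ is.

Conversely, assume that $\cO(M)=\Bbbk$. Take $u$ as in Proposition
\ref{prop:idem}, put $\Gamma=uMu$, and define $\pi:M\to\Gamma$ by
$\pi(x)=uxu$. As $\pi$ is onto, the group $\Gamma$ is anti-affine, and
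hence commutative. As $Z$ is central, we have $\pi(z)=zu$ and
$\pi(zx)=\pi(z)\pi(x)$ for $z\in Z$ and $x\in M$.

Consider the anti-affine group $Q=\Gamma/\pi(Z)$. The map $\pi$ induces
a dominant morphism of varieties from the affine group $G/Z$ to $Q$. By
Theorem \ref{thm:groups}, the abelian variety $Q/Q_{\aff}$ is trivial.
So $Q$ is both affine and anti-affine, that is, a point. Thus
$\Gamma=uZ\cong Z/H$, where $H$ is the kernel of $\pi|_Z$. With
$N=\pi^{-1}(u)$ we have $H=Z\cap N$, and Proposition \ref{prop:induced}
gives
\begin{equation}
\label{eqn:const}
\cO(N)^H=\Bbbk.
\end{equation}

Let $I\subset\cO(N)$ be the ideal of functions vanishing at $u$. It is a
submodule, since $H$ fixes $u$. If $u\notin\overline Z$, then
Proposition \ref{prop:taylor}, applied to $S=\overline Z$, gives
$f\in I$ with $f|_H=1$. Then $I^H\neq0$ by Proposition \ref{prop:inv},
which contradicts \eqref{eqn:const}.

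Hence $u\in\overline Z$. It follows that $e=ueu$ is an idempotent of the
group $\Gamma$, so $e=u$. Since $e$ is central, $eM=\Gamma=eZ$, and $e$
is the minimum idempotent of $M$ by Proposition \ref{prop:idem}.
\end{proof}

We turn to the two remaining results. For the rest of the paper we set
$M_{\aff}=\overline{G_{\aff}}$ and $H=G_{\aff}\cap G_{\ant}$. The next
theorem contains \cite[Prop.~2.12, Thm.~3.1]{RR}, as well as the second
description of $e$ given in \cite[Thm.~3.19]{RR}. The decomposition does
require normality; see \cite[Ex.~2.7]{BR}. The first paragraph of the
proof establishes the extension theorem of \cite{BR}, in the spirit of
\cite[\S 3]{Br14}. It uses the classical fact that the isotropy group
schemes of a faithful action of $G$ on a variety are affine (see
\cite[Lem.~3.2]{BR}).

\begin{theorem}
\label{thm:formula}
If $M$ is normal, then
\[
M=G_{\ant}M_{\aff}\cong G_{\ant}*_HM_{\aff}
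\quad\text{and}\quad
\cO(M)\cong\cO(M_{\aff})^H.
\]
Moreover, $\overline H$ and $\overline{G_{\ant}}$ have the same
idempotents.
\end{theorem}

\begin{proof}
Let $\alpha:G\to A=G/G_{\aff}\cong Z/H$ be the quotient map, and let
$Gy\cong G/G_y$ be a closed orbit for left multiplication on $M$. Then
$My=Gy$. Since $G_y$ is affine, its image in $A$ is a finite group
scheme, and is killed by some integer $n\geq1$. So $n\alpha$ factors
through $Gy$. Composing with $x\mapsto xy$, we extend $n\alpha$ to a
morphism $\psi:M\to A$. The closure of the graph of $\alpha$ in
$M\times A$ lies in $\{(x,a)\mathrel{:} na=\psi(x)\}$. It is therefore
finite and birational over the normal variety $M$, and so it is the
graph of a morphism $\pi:M\to A$. By density, $\pi$ is a homomorphism of
monoids.

Apply Proposition \ref{prop:induced} to $\pi$ and $N=\pi^{-1}(0)$. As
$Z\times N\to M$ is flat, the preimage $Z\times G_{\aff}$ of $G$ is
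schematically dense in $Z\times N$. Hence $N=M_{\aff}$ as schemes, which
gives the displayed assertions. The same map is open, and the preimage
of $Z$ is $Z\times H$. So the preimage of $\overline Z$ is
$Z\times\overline H$, and $\overline Z\cap N=\overline H$ as sets.
Finally, $N$ contains every idempotent of $M$, since $\pi$ is a
homomorphism to a group.
\end{proof}

\begin{definition}[{\cite[Def.~3.9]{RR}}]
The monoid $M$ is \emph{stable} if the general $H$-orbit in $M$ is
closed. Translating by a unit, one sees that this holds exactly when $H$
is closed in $M$.
\end{definition}

Our last statement is \cite[Thm.~3.15]{RR}.

\begin{theorem}
\label{thm:stable}
If $M$ is normal and stable, then
$\bigl[\cO(M)\bigr]=\bigl[\cO(G)\bigr]$.
\end{theorem}

\begin{proof}
The monoid $M_{\aff}$ has the affine unit group $G_{\aff}$, so it is
affine \cite{Ri07}. Let $I\subset\cO(M_{\aff})$ be the ideal of the
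closed set $D=M_{\aff}\setminus G_{\aff}$. It is stable under
$G_{\aff}$, and hence under $H$. As $H$ is closed and disjoint from $D$,
some $f\in I$ satisfies $f|_H=1$. By Proposition \ref{prop:inv} and
Theorem \ref{thm:formula}, there is a nonzero $d\in\cO(M)$ that vanishes
on $D$. Being $Z$-invariant, $d$ vanishes on $ZD=M\setminus G$. So the
open set $M_d=\{x\mathrel{:} d(x)\neq0\}$ lies in $G$, and
\[
\cO(M)\subset\cO(G)\subset\cO(M_d)=\cO(M)[1/d].\qedhere
\]
\end{proof}

\end{document}
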